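# Prime Labelings of Trees: A Proof by Hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Entringer–Tout conjecture says that the vertices of any tree of order $n$ can be numbered $1,\dots,n$ with coprime numbers at the ends of every edge. Ho recently proved it by a long computer-assisted argument. We give a short proof that needs no computer. Pikhurko's theorem covers the orders up to 50, and a single deterministic construction handles the larger ones. We cut the tree in two and reverse the roles of the color classes in one half. Multiples of 3 and 5 are then assigned in order of degree, and the labeling is finished greedily.

## 1. Introduction

Put $[n]=\{1,\dots,n\}$. A graph of order $n$ is *prime* if its vertices can be labeled bijectively by $[n]$ so that neighbors get coprime labels. Entringer's conjecture that all trees have this property dates from about 1980 and appeared in [TDH82]. Haxell, Pikhurko and Taraz [HPT11] proved it for large trees, and Ho [Ho26] proved it for all trees. We give a simpler proof of Ho's theorem.

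**Theorem 1.1.** *Let $T$ be a tree of order $n\ge1$. Some bijection $f\colon V(T)\to[n]$ satisfies $\gcd(f(u),f(v))=1$ for all edges $uv$.*

We use the following outside facts.

- **(F1)** Every tree of order at most 50 is prime [Pik07, Theorem 5]. This was proved by hand.
- **(F2)** $\pi(y)>y/\log y$ for $y\ge17$, and $\pi(2y)-\pi(y)>3y/(5\log y)$ for $y\ge20.5$ [RS62, Corollaries 1 and 3].
- **(F3)** A table of the primes below 1000 shows that $\pi(y)\ge y/6+4$ for $19\le y\le500$, that $\pi(y)\ge0.16y+6$ for $51\le y\le1000$, and that consecutive primes up to 503 differ by at most 14. We also use the known value $\sum_p p^{-2}<0.45225$.

### 1.1. Main ideas and contributions

Suppose one color class of a tree is already labeled. The other can be labeled greedily if its $i$th label is forbidden at fewer than $i$ vertices, for every $i$. This works when the second class receives only labels without small prime factors. Chen and Li [CL26] used this scheme for the labels $1,3,\dots,2n-1$. With the labels $[n]$ it fails as it stands, because the even labels may fill one class and leave every odd multiple of 3 to the other. We add two things.

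1. *Reversal.* The larger color class keeps all the even labels, but it is labeled first in only one half of the tree. In the other half it is labeled last. The difficult labels of both parities can then be placed before their neighbors.
2. *Moment bounds without remainder sums.* Omitting one multiple of each modulus removes the error terms from the first two moments. This makes the estimates effective from order 1001. Below that order a label has at most two prime factors above 5.

### 1.2. Related work

The orders up to 15, 34 and 50 were settled in [FH94], [Pik02] and [Pik07]. The proofs in [HPT11] and [Ho26] put special labels on a small separator, and we borrow that idea. Ho's proof also uses finite certificates, random assignments, several Hall criteria, and dozens of separately verified ranges of orders. None of these is needed here, and we use no result of [Ho26].

The closest method is that of Chen and Li [CL26], who proved that every tree is odd prime. Their paper contains the split of the labels by divisibility by 15's prime factors, the weight $\sum1/p$, the assignment by degree, the greedy criterion, the bound $12J/(7p)$ in Lemma 4.1.2, and the use of moments of the weight. They check their inequalities by computer up to order $2\cdot10^8$. Lemma 3.1.1 is a weighted form of the standard logarithmic bound on the vertex separation of trees; compare [EST94].

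### 1.3. Organization

Section 2 outlines the argument. Sections 3 and 4 contain the combinatorial and arithmetic lemmas. Section 5 gives the construction and reduces the theorem to two families of inequalities. Sections 6 and 7 verify them, and Section 8 concludes.

### 1.4. Notation

The letters $p,q$ denote primes, and $x_+=\max(x,0)$. Two labels *conflict* if they share a prime factor. We put
$$m=\lfloor n/2\rfloor,\qquad m'=n-m,\qquad \ell=\lfloor\log_2n\rfloor,\qquad L=\log n.$$
Let $\kappa$ be the least integer with $n<4\cdot3^\kappa$. Thus $\kappa=3,4,5,6$ on the ranges beginning at $n=36,108,324,972$. For $n\ge51$ we have $\ell\ge\kappa+2$. For $n>1000$ we have $\ell\ge\kappa+3$ and $\kappa+1<0.007n$.

A positive integer is *hard* if 3 or 5 divides it, and *easy* otherwise. The *weight* of an easy integer $x$ is
$$w(x)=\sum_{p\mid x,\ p\ge7}\frac1p.$$
An easy integer is *good* if its weight is less than $0.27$. In $[n]$, let $g$ and $g'$ count the even and odd hard labels, and let $N$ and $N'$ count the even and odd good labels.

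## 2. Overview of the proof

Let $(A,B)$ be the bipartition of $T$, with $|A|\ge|B|$. Every even label goes to $A$. We find partitions $A=A_1\sqcup A_2$ and $B=B_1\sqcup B_2$ with no edge between $A_1$ and $B_1$. The sets $A_1$ and $B_1$ take the hard labels, the smallest ones going to the vertices of largest degree. This limits the number of edges that any prime can affect. We then fill $A_2$ and $B_2$ greedily with the lightest easy labels. There is room for this because $8/15>1/2$ of all labels are easy.

| Orders | Method | Result |
|---|---|---|
| $n\le50$ | Pikhurko's theorem | (F1) |
| $51\le n\le1000$, $n\ne54$ | construction, counting primes | Proposition 6.1.1 |
| $n=54$ | reduction to order 52 | Section 8 |
| $n>1000$ | construction, sieve | Proposition 7.1.1 |

## 3. Structural reductions

This part supplies the separator and the tools for counting forbidden vertices.

### 3.1. A balanced separator

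**Lemma 3.1.1.** *Let a forest have $\mu<2\cdot3^j$ marked vertices, and let $t$ be an integer with $|t|\le\mu$. Its vertex set has a partition $U\sqcup K\sqcup U'$ with $|K|\le j$ and no edge between $U$ and $U'$, such that the number of marks in $U$ minus the number in $U'$ is within 1 of $t$.*

*Proof.* We use induction on $j$. If $j=0$, put every vertex in $U$ or every vertex in $U'$.

For $j\ge1$, add edges to obtain a tree. Choose a vertex whose branches each have at most $\mu/2$ marks. Extend it to a path by entering its two most heavily marked branches, always continuing into a most heavily marked subtree. Each component off this path $v_1v_2\cdots$ has at most $\mu/3$ marks.

List the *pieces* in the following order: $v_1$, the components attached to $v_1$, then $v_2$, and so on. Move them one at a time from $U'$ to $U$. The difference of marks rises from $-\mu$ to $\mu$, so some piece $C$ takes it from at most $t$ to at least $t$. Let $v_i$ be the path vertex equal or attached to $C$. Put $v_i$ in $K$, the other earlier pieces in $U$, and the later pieces in $U'$.

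If $C=\{v_i\}$, we are done. Otherwise, let $C$ have $\mu_C$ marks. The difference still required from $C$ lies in $[-\mu_C,\mu_C+1]$. If it is $\mu_C+1$, put $C$ in $U$. In all other cases apply the induction hypothesis to $C$. ∎

### 3.2. Degree order and greedy placement

**Lemma 3.2.1.**

*(a) Let $V$ and $W\ne\varnothing$ be disjoint vertex sets in a forest, and let $d_W(v)$ count the neighbors of $v$ in $W$. Then $\sum_{v\in V}(d_W(v)-1)_+\le|W|-1$.*

*(b) Let $t_1\ge\dots\ge t_h\ge0$, and let $I\subseteq[h]$ satisfy $|I\cap[J]|\le\theta J$ for all $J\le h$. Then $\sum_{j\in I}t_j\le\theta\sum_jt_j$.*

*(c) Suppose there are $h$ labels and $h$ vertices, and the $i$th label is forbidden at fewer than $i$ vertices. Then some bijection avoids all forbidden pairs.*

*Proof.* For (a), count the edges between $W$ and its neighbors in $V$. Part (b) is summation by parts. For (c), place the labels from last to first. When the $i$th label is placed, $i$ vertices are vacant. ∎

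## 4. Hard and easy labels

This part shows that hard labels are evenly spread and that light labels are plentiful.

### 4.1. Periodic counts

Let $G(y)$ count the hard integers in $[1,y]$, and let $G'(y)$ count the odd ones among them. Thus $g=G(m)$ and $g'=G'(n)$.

**Lemma 4.1.1.**

*(a) For real $y\ge0$, the number of easy integers of either parity in $[1,y]$ is within $14/15$ of $4y/15$. For integer $y$, each of these two numbers is at least $4y/15-2/3$, and their sum is at least $8y/15-2/5$.*

*(b) $7m/15-14/15\le g\le7m/15+2/5$ and $g'\ge7n/30-2/3$.*

*(c) $|G'(y)-7y/30|\le9/10$. Moreover $G'(y)\le3y/10+1/2$, and $G'(y)\le3y/10$ when $y\ge10$.*

*Proof.* Inspect one period of length 30. ∎

In particular,
$$\pi(y)\le4y/15+3.\tag{4.1}$$

**Lemma 4.1.2.** *Let $p\ge7$. Among the first $J$ terms of an increasing list, the number of multiples of $p$ is at most*

- *$1.1J/p$ for the even hard integers;*
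- *$12J/(7p)$ for the odd hard integers;*
- *$2J/p$ for the odd hard integers other than 25.*

*At most $J/2$ of the first $J$ even hard integers are multiples of 5.*

*Proof.* In the even list, let the $J$th term be $2j$. The count is $G(j/p)\le j/(2p)$, and it vanishes unless $j\ge21$. For hard $j\ge21$ we have $J=G(j)\ge5j/11$.

In the odd lists, let the $J$th term be $y$. The count is $G'(y/p)\le2y/(5p)$, and it vanishes unless $y\ge21$. We have $J\ge7y/30$. If 25 is omitted, we have $J\ge y/5$ for $y\ge21$.

The last claim follows from $G(5i)\ge2i$. All these bounds on $G$ and $G'$ follow from periodicity and their first few values. ∎

### 4.2. Counting light labels

Fix a parity, and let $\nu(\sigma)$ count the easy labels of that parity in $[n]$ with weight less than $\sigma$. For $z\ge5$ put
$$\delta_z=\prod_{p\le z}\Big(1-\frac1p\Big),\qquad S_z=\sum_{p>z}\frac1{p^2},\qquad M_z=2^{\pi(z)-3}.$$
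For $1/7<\sigma\le0.27$ put
$$\tau(\sigma)=\begin{cases}\frac17\left(\sigma-\frac17\right),&\sigma\le\frac{18}{77},\\[2pt] \frac1{77}+\frac{18}{77}\left(\sigma-\frac{18}{77}\right),&\sigma>\frac{18}{77}.\end{cases}$$

**Lemma 4.2.1.** *The following bounds hold.*

*(i) $\nu(\sigma)\ge\big(\delta_z-\frac{4S_z}{15\sigma}\big)n-M_z-h$, where $h$ counts the primes in $(z,1/\sigma]$.*

*(ii) $\nu(\sigma)\ge\delta_z\big(1-\frac{S_z}\sigma\big)n-M_z\big(1+\frac1\sigma\sum_{z<p\le n}\frac1p\big)$.*

*(iii) For $1/7<\sigma\le0.27$, we have $\nu(\sigma)\ge\big(\frac4{15}-\frac{0.000278}{\tau(\sigma)}\big)n-\frac23-h$, where $h$ counts the pairs $7\le p<q$ with $1/p+1/q\ge\sigma$.*

*Proof.* In this proof a label is always easy and of the fixed parity. For $d$ coprime to 30, the number of labels divisible by $d$ is within $14/15$ of $4n/(15d)$. Hence, if the labels $d$ and $2d$ are disregarded, at most $4n/(15d)$ remain.

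By inclusion–exclusion, at least $\delta_zn-M_z$ labels have no prime factor in $[7,z]$. Disregarding those of the form $p$ or $2p$, their total weight is at most $4nS_z/15$. Markov's inequality gives (i). Alternatively, at most $\delta_zn/p+M_z$ of them are divisible by a given $p>z$. This gives (ii).

For (iii), let $e(x)=\sum1/(pq)$, summed over the pairs $7\le p<q$ dividing $x$. Suppose $w(x)\ge\sigma$, and scale the terms of $w(x)$ down to have sum $\sigma$. The resulting vector is majorized by $(\frac17,\sigma-\frac17)$ if $\sigma\le\frac{18}{77}$, and by $(\frac17,\frac1{11},\sigma-\frac{18}{77})$ otherwise. Comparing sums of squares gives $e(x)\ge\tau(\sigma)$.

Disregarding the labels $pq$ and $2pq$, the sum of $e(x)$ is at most
$$\frac{4n}{15}\cdot\frac12\Big(S_5^2-\sum_{p\ge7}p^{-4}\Big)<0.000278\,n.$$
Here $S_5<0.05114$ by (F3), and the primes from 7 to 19 give $\sum p^{-4}>0.000539$. Markov's inequality completes the proof. ∎

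If $n\le1000$, an easy label has at most two odd prime factors, so it is good. Taking $\sigma=0.27$ in (iii) gives
$$N,N'\ge0.2537n-2/3\qquad(n>1000).\tag{4.2}$$

## 5. The construction

This part reduces Theorem 1.1 to the inequalities (5.1). Throughout, $n\ge51$ and $n\ne54$.

### 5.1. Four classes of vertices

Apply Lemma 3.1.1 to $T$ with $B$ marked, $j=\kappa$ and $t=0$. Name the parts so that $|A\cap U|\ge|A\cap U'|$, and put
$$A_1=A\cap U,\quad A_2=A\setminus A_1,\qquad B_1=B\cap U',\quad B_2=B\setminus B_1.$$
Let $Q$ consist of $K\cap A$ together with the vertices of $A\cap U'$ that have at least two neighbors in $K$. Write
$$k=|B_1|,\qquad r=|B_2|,\qquad s=|A_2|,\qquad s_0=|A_2\setminus Q|.$$

**Lemma 5.1.1.**

*(a) No edge joins $A_1$ to $B_1$. Each vertex of $A_2\setminus Q$ has at most one neighbor in $B_2$, and $|Q|\le\kappa$.*

*(b) $r\le(|B|+\kappa+1)/2$ and $r-\kappa-1\le k\le(m+1)/2$. If $k\ge1$, then $k+s_0\le n/2$.*

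*(c) $|A_1|\ge m-N$, $r+s\le N+N'$, and $r\le N'+1$. If $n>130$, then $r\le N'$.*

*Proof.* Part (a) follows from the definitions and Lemma 3.2.1(a) with $W=K\cap B$. For (b), the sets $B\cap U$ and $B\cap U'$ differ in size by at most one, and $k+s_0\le(n+1-|K|)/2$. If $k\ge1$, then $K\ne\varnothing$ because $T$ is connected.

For (c), the same observations give
$$|A_1|\ge\frac{m'-\kappa}2,\qquad r+s\le\frac{n+\kappa+1}2,\qquad r\le\frac{m+\kappa+1}2.$$
The quantities compared in (c) are integers, so an error smaller than 1 is harmless. For $n>1000$, the claims follow from (4.2) and $\kappa+1<0.007n$.

For $n\le1000$ we have $m-N=g$, and we use Lemma 4.1.1. The first claim holds if $m>15\kappa-18$, which covers $n\ge56$. For $n=51,52,53$ we have $|A_1|\ge12=g$, and for $n=55$ we have $|A_1|\ge13=g$. The second claim holds because $n>15\kappa-3$. Finally, $r\le N'+1$ because $n>30\kappa-50$, and $r\le N'$ whenever $n>30\kappa+10$. ∎

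We call the case $r=N'+1$ *tight*.

### 5.2. Assigning the labels

List the odd easy labels by nondecreasing weight. Reserve the first $r$ for $B_2$ and call them $x_1,\dots,x_r$. In the tight case, set $x_r=25$.

List the good even labels by nondecreasing weight as $y_1,\dots,y_N$, and reserve $y_1,\dots,y_s$ for $A_2$. If $s>N$, continue this list with the lightest unreserved odd easy labels, which we call *overflow labels*. By Lemma 5.1.1(c), every reserved label other than 25 is good. Note that $y_1,\dots,y_\ell$ are the even powers of 2, namely $2,4,\dots,2^\ell$.

Now label $T$ in four steps.

1. Order $B_1$ by nonincreasing number of neighbors in $A_2\setminus Q$. Give it the unreserved odd hard labels in increasing order. If these run out, continue with labels from the heavy end of the odd easy list, which we call *fillers*.
2. Order $A_1$ by nonincreasing degree. Give its first $g$ vertices the even hard labels in increasing order. Give the other vertices all remaining unreserved labels.
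3. Put $y_1,\dots,y_{|Q|}$ on $Q$. Place the other $y_i$ on $A_2\setminus Q$, avoiding conflicts with $B_1$.
4. Place the $x_i$ on $B_2$, avoiding conflicts with $A$.

Step 1 has enough odd labels, because $|B|+(s-N)_+\le m'$ follows from $|A_1|\ge m-N$. Step 2 has enough vertices, because $m-N\ge g$. The labels on $Q$ are powers of 2 and those on $B$ are odd, so edges at $Q$ cause no conflict.

Let $D_A(y)$ count the vertices of $A_2\setminus Q$ forbidden to $y$ in Step 3. Let $D_B(x)$ count the vertices of $B_2$ forbidden to $x$ in Step 4. By Lemma 3.2.1(c), the construction yields a prime labeling provided that
$$D_B(x_i)<i\quad(1\le i\le r),\qquad D_A(y_i)+\kappa<i\quad(\ell<i\le s).\tag{5.1}$$

### 5.3. Counting forbidden vertices

Define
$$\Phi(w)=0.76nw+\frac n{30}+\kappa+1,\qquad\Psi(w)=(1.024n+\kappa+1)w.$$

**Proposition 5.3.1.** *Let $x\ne25$ be reserved for $B_2$ and let $y$ be reserved for $A_2$. In each statement, $w$ is the weight of the label concerned.*

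*(a) $D_B(x)\le2.3nw$.*

*(b) $D_B(x)\le\Psi(w)$ if $r\le g+1$, and $D_B(x)\le\Phi(w)$ otherwise.*

*(c) $D_A(y)+\kappa\le\Phi(w)$.*

*(d) If $w<1/7$, then $D_A(y)\le\max\{nw,\ 1.06nw-1\}$.*

*(e) In the tight case, $D_B(25)<r$.*

*Proof.* **Step 1: the class $B_2$.** For $v\in A$ put $t(v)=(d_{B_2}(v)-1)_+$. This vanishes on $A_2\setminus Q$, and its sum over $A_1$ is at most $r-1<2(g+1)$. Hence the vertices of $A_1$ after the first $g$ have $t\le1$, and at most $(r-1-g)_+$ of them have $t=1$.

Let $c$ count the labels on $A$ that conflict with $x$. Lemmas 3.2.1(b) and 4.1.2 give
$$D_B(x)\le c+1.1(r-1)w+\min\{c,(r-1-g)_+\}.\tag{5.2}$$
Since $c\le nw$ and $1.1(r-1)\le0.3n$, we obtain (a).

Suppose $r\le g+1$. Then the case is not tight, since $N'>g$. The set $B_1$ carries the first $k_0=\min(k,g')$ odd hard labels, and $k_0\ge r-\kappa-1$. By Lemma 4.1.1(c), at least $(k_0-0.9)/p-0.9$ of them are multiples of a given $p\mid x$. The label $x$ is also not on $A$. Therefore $c\le(n-k_0+0.9)w$, and (5.2) gives
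$$D_B(x)\le(n+0.1r+\kappa+0.8)w\le\Psi(w).$$

Suppose instead that $r-1\ge g+1$, so that $r-1>7m/15$. The number of odd labels on $A$ is
$$a=m'-|B|\le m'-2r+\kappa+1,\tag{5.3}$$
and $c\le mw+a$. Hence
$$\begin{aligned}D_B(x)&\le mw+m'-g+\kappa-1-(1-1.1w)(r-1)\\&\le\tfrac{227}{150}mw+m'-\tfrac{14}{15}m+\kappa\le\Phi(w).\end{aligned}$$
This proves (b).

In the tight case, $N'\ge8m'/15-2/3$, so (5.3) gives $a\le\kappa+1/3-m'/15<2$. At most one odd label lies on $A$, and it forbids at most two vertices. By the last claim of Lemma 4.1.2,
$$D_B(25)\le m/5+(r-1)/2+2.$$
This is less than $r$, because $r\ge4n/15+1/3$ and $n>40$. This proves (e).

**Step 2: the class $A_2$, without fillers.** We may assume that $k$, $s_0$ and $w$ are positive. Fewer than $n/2$ edges join $B_1$ to $A_2\setminus Q$. Apply Lemmas 3.2.1(b) and 4.1.2 to the degrees of $B_1$ in this forest. Outside the tight case we get $D_A(y)\le\frac67nw$, which implies (c) and (d).

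In the tight case we get $D_A(y)\le nw$. Here $n\le130$ and there is no overflow, so $w\le1/7$. Again (c) and (d) follow.

**Step 3: the class $A_2$, with fillers.** The case is not tight, and the number of fillers is
$$F=k-g'\le n/60+7/6.$$
For $v\in B_1$ put $t(v)=(d_{A_2\setminus Q}(v)-1)_+$. The sum of these values is at most $s_0-1\le4n/15<2(g'+1)$. Hence the vertices carrying fillers have $t\le1$. Let $F_1$ of them have $t=1$. If $F_1>0$, then $F_1\le s_0-1-g'$, so $F+F_1\le n/2-1-2g'$. In either case,
$$F+F_1\le n/30+1/3.$$

At most one odd prime divisor of $y$ has $n/p<10$. By Lemma 4.1.1(c), at most $0.3nw+1/2$ odd hard labels conflict with $y$. Therefore
$$D_A(y)\le0.3nw+\frac12+\frac{12}7\cdot\frac{4n}{15}w+\frac n{30}+\frac13,$$
which proves (c).

There are at least $\max\{2,\ 4n/105-14/15\}\ge F$ odd easy multiples of 7. So every filler has weight at least $1/7$, and no prime $p\ge11$ is a filler. If $w<1/7$, the number $c$ of labels on $B_1$ conflicting with $y$ is consequently at most $(nw-1)/2$.

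If $F_1=0$, then $D_A(y)\le c+\frac{16}{35}nw\le nw$. If $F_1>0$, the first $g'$ vertices all have $t\ge1$, and their values $t-1$ sum to at most $s_0-1-g'\le n/30$. Applying Lemma 3.2.1(b) to these values gives
$$D_A(y)\le2c+\tfrac2{35}nw\le1.06nw-1.$$
This proves (d). ∎

## 6. The orders through 1000

This part verifies (5.1) by counting primes.

### 6.1. The inequalities for small orders

**Proposition 6.1.1.** *The inequalities (5.1) hold for $51\le n\le1000$, $n\ne54$.*

*Proof.* The label 25 is covered by Proposition 5.3.1(e). Apart from overflow labels, the index of any other label exceeds the number of lighter easy labels of its parity.

**Step 1: odd labels of weight at most $1/17$.** The label 1 and the primes above $n/2$ are forbidden nowhere. A label with two prime factors has weight at least $2/\sqrt{1000}>1/17$. It remains to consider powers of a prime $p$ with $17\le p\le n/2$.

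By (F3) and (4.1), such a label has index at least
$$2+\pi(n)-\pi(p)\ge0.16n+5-4p/15.$$
The difference between the right side and $2.3n/p$ is concave in $p$, and it is positive at $p=17$ and at $p=n/2$. Proposition 5.3.1(a) applies.

**Step 2: even labels of weight at most $1/11$.** Put $X=n/2$. An even label with two odd prime factors has weight at least $2/\sqrt{500}>1/13$. So first let the weight be $1/p$ with $p\ge13$, and put $j=\pi(X)-\pi(p)$. The index is at least $\ell+j+1$. By Proposition 5.3.1(d), it suffices to show that
$$3+j>2.12X/p.$$

For $p\ge37$ this follows from $X<p+14(j+1)$. For $13\le p\le31$ it is clear when $X\le1.4p$. When $X>1.4p$, (F3) gives
$$3+j-2.12X/p\ge7-\pi(p)+X\Big(\frac16-\frac{2.12}p\Big)>4+\frac{7p}{30}-\pi(p).$$
The last expression is positive for $p=13,17,19,23,29,31$.

Now let the weight lie in $(1/13,1/11]$, so that $D_A\le0.097n$. Count the powers of 2 and the labels $2q,4q$ with $q\ge13$. The index minus $\kappa$ is at least $\pi(n/2)+\pi(n/4)-7$. This is at least $n/12+2$, and at least $n/8+1$ when $n\ge76$. It therefore exceeds $0.097n$.

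**Step 3: the other labels of weight at most $0.202$.** By Lemma 4.1.1(a), each parity has at least $8n/35-8/5$ easy labels not divisible by 7. Of these, only $143$, $286$ and $572$ can have weight above $0.15$. The labels $7,49$ and $14,28,56$ have weight $1/7$. Together with (F3), this gives the following bounds.

| Parity | Weight | Lighter labels counted | Index at least | $\Phi$ at most |
|---|---|---|---|---|
| odd | $(1/17,1/11]$ | $1$ and $p\ge17$ | $0.16n+2$ | $0.1025n+\kappa+1$ |
| odd | $(1/11,0.15]$ | $1$ and $p\ge11$ | $0.16n+4$ | $0.1474n+\kappa+1$ |
| even, $n\ge152$ | $(1/11,0.15]$ | $2^j$ and $2p,4p,8p$ with $p\ge11$ | $7n/48+\ell+1$ | $0.1474n+\kappa+1$ |
| even, $n<152$ | $1/7$ | those not divisible by 7 | $\max\{12,\ 8n/35-3/5\}$ | $0.142n+\kappa+1$ |
| either, $n\ge119$ | $(0.15,0.202]$ | those of weight at most $0.15$ | $8n/35+2/5$ | $0.187n+\kappa+1$ |

The weights in the last row do not occur for $n<119$. In every row the fourth column exceeds the fifth. In the three rows containing odd labels, the index also exceeds $\Psi$, which is at most $0.094n+1$, $0.154n+2$ and $0.207n+2$, respectively. Proposition 5.3.1(b) and (c) apply.

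**Step 4: weight above $0.202$.** These labels are multiples of 77 or 91, and their weight is at most $18/77$. Thus
$$\Phi\le0.211n+\kappa+1,\qquad\Psi\le0.24n+0.234(\kappa+1).$$
Each parity has at most two such labels if $n<308$, and at most six in any case. Their indices are accordingly at least $4n/15-5/3$ or $4n/15-17/3$. For $n\ge154$ these exceed both bounds.

For $n<154$ only 77 and 91 occur. The label 77 has index $N'\ge4n/15-2/3$. This exceeds the bound for $\Psi$, and it exceeds the bound for $\Phi$ when $n\ge84$. For $77\le n\le83$, use $N'\ge21$, and $N'\ge22$ when $n\ge79$. The label 91 has index at least $4n/15-5/3$. Its weight is below $0.22$, so $\Phi\le0.201n+\kappa+1$ and $\Psi\le0.226n+1.1$. Both are smaller than the index for $n\ge91$.

**Step 5: overflow labels.** Their indices are at least $N+1\ge4n/15+1/3$. This exceeds $\Phi(18/77)$ for $n\ge77$. For $n<77$ all weights are at most $1/7$, and it exceeds $\Phi(1/7)$. ∎

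## 7. The unbounded range

This part verifies (5.1) for $n>1000$. Primes handle the smallest indices, and Lemma 4.2.1 handles the rest.

### 7.1. The inequalities for large orders

**Proposition 7.1.1.** *The inequalities (5.1) hold for $n>1000$.*

*Proof.* We have $n/L>20L$ and $\kappa<L$. If $\nu(\sigma)\ge i$, then the $i$th easy label of the given parity has weight less than $\sigma$.

**Step 1: $i\le5n/(6L)$.** The odd list begins with 1 and the primes above $n/2$, for which $D_B=0$. The even list begins with the powers of 2, followed by the labels $2p$ with $p>n/4$. The latter have $D_A\le3$ by Proposition 5.3.1(d), and their indices are at least $\ell+1\ge\kappa+4$. By (F2), these initial segments cover all $i\le\kappa+0.15n/L$.

For larger $i$, Proposition 5.3.1(a) and (d) show that it suffices to find $i$ labels of weight below $1/t$. Here $t=2.3n/i$ in the odd case and $t=1.06n/(i-\kappa)$ in the even case. In both cases $t>7$.

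In the odd case, count the primes above $t$. In the even case, count the $\ell\ge9$ powers of 2 and the labels $2p,4p,8p,16p$ with $p>t$. By (F2) and (4.1), either count is at least
$$\frac{15n}{16L}-3-\frac{1.14n}{i-\kappa}.$$
This expression minus $i$ is concave in $i$. At $i=\kappa+0.15n/L$ it is at least $0.78n/L-8.6L-3>0$. At $i=5n/(6L)$ it is at least $5n/(48L)-1.46L-3>0$.

**Step 2: $5n/(6L)<i\le0.059n$.** This range is empty unless $L>14.1$. Put
$$z=\frac{5n}{3i},\qquad\sigma=\frac i{2.3n}=\frac1{1.38z},$$
so that $28<z<2L$. By Proposition 5.3.1(a) and (d), it suffices to prove $\nu(\sigma)\ge i$.

Partial summation over the integers coprime to 30, using Lemma 4.1.1(a), gives
$$S_z\le\frac4{15z}+\frac{28}{15z^2}\le\frac1{3z},\qquad\sum_{z<p\le n}\frac1p\le\frac{4L}{15}-0.8.$$
Telescoping over all integers in $(28,z]$ gives $\delta_z\ge28\delta_{23}/z\ge4.58/z$. By (4.1), $M_z\le2^{4z/15}<n^{0.37}$. Lemma 4.2.1(ii) now yields
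$$\nu(\sigma)-i\ge0.8\,n/z-0.368\,zL\,n^{0.37}.$$
This is positive, because $z<2L$ and $n^{0.63}>1.84L^3$ for $L>14.1$.

**Step 3: the remaining indices.** We may assume $i>0.059n$. If $n\le30000$, Step 1 allows us to assume $i>0.08n$. Since $\kappa+1<0.007n$,
$$\Psi(w)\le1.031nw,\qquad\Phi(w)\le(0.76w+0.0404)n.$$
For $n>30000$, the constant $0.0404$ can be replaced by $0.0338$.

In Lemma 4.2.1(i) we use the following values. The bounds for $S_z$ come from (F3).

| $z$ | $\delta_z$ at least | $4S_z/15$ at most | $M_z$ |
|---|---|---|---|
| 5 | $4/15$ | 0.01364 | 1 |
| 13 | 0.1918 | 0.00442 | 8 |
| 19 | 0.171 | 0.00276 | 32 |

Each row of the next table asserts that $\nu(\sigma)\ge\alpha n$, and that $\Phi(\sigma)$ and $\Psi(\sigma)$ are at most $\beta n$. The first row is used only for $n>30000$. In the last two rows, $\beta n$ bounds only $\Phi$. This suffices, because there $i>0.235n>g+1$, so the first case of Proposition 5.3.1(b) cannot occur.

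| $\sigma$ | Part of Lemma 4.2.1 | $h$ | $\beta$ | $\alpha$ |
|---|---|---|---|---|
| 0.033 | (i), $z=19$ | 2 | 0.059 | 0.086 |
| 0.052 | (i), $z=13$ | 2 | 0.080 | 0.0968 |
| 0.074 | (i), $z=13$ | 0 | 0.0967 | 0.124 |
| 0.110 | (i), $z=13$ | 0 | 0.124 | 0.1436 |
| 0.135 | (i), $z=5$ | 1 | 0.143 | 0.1635 |
| 0.158 | (i), $z=5$ | 0 | 0.163 | 0.179 |
| 0.173 | (iii) | 7 | 0.1784 | 0.194 |
| 0.188 | (iii) | 4 | 0.194 | 0.2184 |
| 0.211 | (iii) | 2 | 0.2176 | 0.235 |
| 0.250 | (iii) | 0 | 0.2304 | 0.249 |
| 0.270 | – | – | 0.2456 | – |

Each $\beta$ is at most the preceding $\alpha$. For $i\le0.249n$, take the first applicable row with $i\le\alpha n$. The $i$th label has weight below $\sigma$, and $i>\beta n$. So Proposition 5.3.1(b) and (c) give (5.1).

For $i>0.249n$, the last row applies because every reserved label is good. By (4.2), this case includes all overflow labels. ∎

## 8. Proof of Theorem 1.1

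For $n\le50$, use (F1). For $n\ge51$ with $n\ne54$, Propositions 6.1.1 and 7.1.1 establish (5.1), so the construction of Section 5.2 gives a prime labeling.

For $n=54$, delete a leaf and its neighbor. The remaining forest is a spanning subgraph of a tree of order 52, so it has a prime labeling. Give the leaf the label 54 and its neighbor the label 53, which is coprime to every other label. ∎

## Use of generative AI

This paper was written by an AI system. No program was run for the proof, and the numerical comparisons have not been checked independently.
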